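\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{eg}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title{Soliton resolution and honeycombs for generalized KP solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic structure of the KP-II solutions generated by spectral derivatives of exponentials, for every real coefficient matrix and generic spectral parameters. As $|y|\to\infty$, such a solution resolves into rational solutions, KdV negatons, and line solitons with shifts of order $\log|y|$ and $\log\log|y|$. As $|t|\to\infty$, each resonant junction opens into a Knutson--Tao honeycomb. The shifts at a triangular junction satisfy Horn's inequalities, and every solution of those inequalities occurs up to a bounded error.

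\vspace{2mm}
\noindent Keywords: Kadomtsev--Petviashvili, Wronskian, Grassmannian, multiple-pole soliton, honeycomb, Horn's problem
\end{abstract}

\maketitle

\section{Introduction}

Explicit solutions of integrable equations often reduce, far from the origin, to a few simple waves arranged by a combinatorial rule. The best understood example in two space dimensions is the KP-II equation
\begin{equation}\label{eq:KP}
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0 .
\end{equation}
Its line solitons are Wronskians of sums of exponentials $e^{px+p^2y+p^3t}$. Biondini, Chakravarty and Kodama labelled the unbounded solitons by a permutation \cite{BC,CK}. Kodama and Williams described the contour plots at large time for all points of the real Grassmannian \cite{KW1,KW2}. Recent work treats singular solitons further \cite{Hu} and carries the theory to other equations \cite{NHPR}.

Beheshti and Redlich \cite{BR} considered the larger family in which the exponentials are replaced by their $p$-derivatives. They expanded the $\tau$-functions of these \emph{generalized KP solitons} by the Binet--Cauchy identity. They left open the description of the dominant regions and contour plots, and the search for an analogue of the Vandermonde product. In one space dimension, multiple-pole solutions are known to split into solitons that separate logarithmically in time \cite{WO,RSK,Sch}. We know of no such analysis for resonant solutions of \eqref{eq:KP} with multiple poles.

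The purpose of this paper is to answer these questions, with no positivity or genericity assumption on the coefficient matrix. Theorem \ref{thm:product} gives the dominant term of $\tau$ as a product. Theorem \ref{thm:far} resolves $u$ as $y\to\pm\infty$, uniformly in $x$ away from poles. It shows that $\rho$ parallel solitons sharing a logarithmic shift $\alpha\neq0$ lie along the curves
\[
\theta_j-\theta_i=\alpha\log|y|+(2s-\rho-1)\log\log|y|+O(1),\qquad s=1,\dots,\rho,
\]
where $\theta_i,\theta_j$ are their two phases, and that they are alternately regular and singular. Theorem \ref{thm:honey} shows that a vertex of the large-time contour plot, magnified to the scale $\log|t|$, is a honeycomb in the sense of Knutson and Tao \cite{KT1,KT2}. At a triangular vertex the shifts of the three families of solitons are therefore the spectra of three Hermitian matrices with sum zero. Theorem \ref{thm:converse} is a converse. None of these logarithmic effects occurs for pure exponentials.

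Several ideas are borrowed. The use of flows on a Grassmannian is Sato's \cite{Sato}. Hives were obtained from valuations of determinants by Speyer \cite{Sp} and Kamnitzer \cite{Kam}, and the concavity behind them is a form of the theory of valuated matroids \cite{Mur}. Our converse rests on a theorem of Kapovich, Leeb and Millson \cite{KLM1,KLM2}.

We first set up the flow and compute its dominant terms. We then treat the far field and the resonant junctions in turn, and finish with examples.

\section{Wronskian solutions and their dominant terms}

Write $z=(x,y,t)$ and $\theta(p;z)=px+p^2y+p^3t$. Fix real numbers $p_1<\dots<p_n$ and put
\[
\theta_i=\theta(p_i;z),\qquad \xi_i=x+2p_iy+3p_i^2t,\qquad F_{i\ell}=\p_p^\ell e^{\theta(p;z)}\big|_{p=p_i}.
\]
Let $K_i^m$ be the real span of the $F_{i\ell}$ with $\ell<m$. Fix multiplicities $n_i$, and set $E_i=K_i^{n_i}$ and $E=\bigoplus_i E_i$. The \emph{order} of an element of $E_i$ is the largest $\ell$ occurring in it.

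A real matrix $A$ with $k$ independent rows and with columns indexed by the pairs $(i,\ell)$ defines functions $g_1,\dots,g_k\in E$, which span a point $V\in\Gr(k,E)$. By \cite[Theorem 2]{BR},
\[
\tau_V=Wr(g_1,\dots,g_k),\qquad u_V=2\p_x^2\log\tau_V
\]
gives a solution of \eqref{eq:KP}, possibly with poles. These are all the generalized solitons of \cite{BR}, since freezing higher times only changes $A$.

\subsection{Translation as a flow on the Grassmannian}

The operator $J=\p_x$ acts on $E$ by $JF_{i\ell}=p_iF_{i\ell}+\ell F_{i,\ell-1}$ \cite[Lemma 2]{BR}. Moreover $\p_y=J^2$ and $\p_t=J^3$. Translation by $z$ is therefore $T(z)=\exp\theta(J;z)$. With $V(z)=T(z)V$ we have
\[
u_V(z+\zeta)=u_{V(z)}(\zeta).
\]
The Wronskian is linear in the Pl\"ucker vector $\omega_V=g_1\wedge\dots\wedge g_k$. We call the subspaces $K^m=\bigoplus_i K_i^{m_i}$ \emph{standard}. They are fixed by $T(z)$. In the basis $F_{i\ell}/\ell!$, the confluent Vandermonde determinant gives
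\begin{equation}\label{eq:vdm}
\tau_{K^m}=\prod_{i<j}(p_j-p_i)^{m_im_j}\,e^{\sum m_i\theta_i},\qquad u_{K^m}=0 .
\end{equation}

We write $W\approx W'$ if two varying subspaces have distance tending to zero in the Grassmannian.

\begin{lem}\label{lem:cont}
Suppose that $W\approx W'$ along a sequence in $\Gr(k,E)$, and that $u_{W'}(x,0,0)$ has no pole in a fixed complex disc $|x|<\delta$. Then $u_W(0)-u_{W'}(0)\to0$.
\end{lem}

\begin{proof}
By compactness we may assume that both sequences converge to some $W_0$. Suitably normalized, both $\tau$-functions then converge locally uniformly to $\tau_{W_0}$. The functions $x^\ell e^{p_ix}$ are linearly independent, so $\tau_{W_0}(x,0,0)\not\equiv0$. Hurwitz's theorem gives $\tau_{W_0}(0)\ne0$, and both values tend to $u_{W_0}(0)$.
\end{proof}

\subsection{Combinatorial formulation of the dominant terms}

The component of $\omega_V$ in $\bigotimes_i\Lambda^{m_i}E_i$ is said to have \emph{weight} $m$. Let $B(V)$ be the set of weights of the nonzero components. For $S\subseteq\{1,\dots,n\}$, let $\pr_S$ be the projection onto $E_S=\bigoplus_{i\in S}E_i$, and put $\rk S=\dim\pr_SV$. Rado's theorem on independent transversals \cite{Rado}, applied to the columns of $A$, states that
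\begin{equation}\label{eq:rado}
B(V)=\Big\{m\in\Z_{\ge0}^n:\ \sum_i m_i=k,\ \ \sum_{i\in S}m_i\le\rk S\ \text{ for all }S\Big\}.
\end{equation}

Fix a direction $\vartheta\in\R^3\setminus\{0\}$. A \emph{level} is a maximal set $L$ of indices on which $\theta(p_i;\vartheta)$ is constant. Let $S(L)$ be the set of indices where this value is larger, and define
\[
V_L=\pr_L\big(V\cap\ker\pr_{S(L)}\big),\qquad \dim V_L=\rk\big(S(L)\cup L\big)-\rk S(L).
\]
We write $V_i$ when $L=\{i\}$.

\begin{lem}\label{lem:levels}
Let $z\to\infty$ in the direction $\vartheta$, and let $V'=\bigoplus_LV_L$. For a suitable basis of $V'$, the vectors $T(z)\omega_V$ and $T(z)\omega_{V'}$ agree up to a relative error $O(e^{-\epsilon|z|})$. In particular, $V(z)\approx\bigoplus_LV_L(z)$.
\end{lem}

\begin{proof}
Choose a basis of $V$ in which each vector is a basis vector of some $V_L$ plus terms from lower levels. The sum $\sum m_i\theta(p_i;\vartheta)$ is constant on the weights of $\omega_{V'}$, and it is strictly smaller on the weights of $\omega_V-\omega_{V'}$. On weight $m$, the operator $T(z)$ is $e^{\sum m_i\theta_i}$ times an operator which, together with its inverse, grows at most polynomially.
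\end{proof}

Below, $(\ell)_j=\ell(\ell-1)\cdots(\ell-j+1)$.

\begin{lem}\label{lem:block}
Let $W\subseteq E_i$ have a basis with leading terms $F_{i\ell_1},\dots,F_{i\ell_m}$, where $\ell_1<\dots<\ell_m$, and put $d=\sum\ell_a-\binom m2$. If $z\to\infty$ with $|\xi_i|\ge\epsilon|z|$, then
\[
T(z)\omega_W=e^{m\theta_i}\,\xi_i^{\,d}\prod_{a<b}(\ell_b-\ell_a)\,\Big(\bigwedge_{\ell<m}\frac{F_{i\ell}}{\ell!}+O(|z|^{-1})\Big).
\]
In particular, $W(z)\to K_i^m$.
\end{lem}

\begin{proof}
We have $F_{i\ell}(z)=e^{\theta_i}(\xi_i^\ell+O(|z|^{\ell-1}))$. By Leibniz's rule, the coefficient of $F_{ij}/j!$ in the translate of the $a$th basis vector is
\[
e^{\theta_i}\big((\ell_a)_j\,\xi_i^{\ell_a-j}+O(|z|^{\ell_a-j-1})\big).
\]
After removing $e^{m\theta_i}$, the minor on columns $j_1<\dots<j_m$ is $O(|z|^{\sum\ell_a-\sum j_a})$. The exponent is largest only for the columns $0,\dots,m-1$. There the leading coefficient is $\det((\ell_a)_j)=\prod_{a<b}(\ell_b-\ell_a)$.
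\end{proof}

These two lemmas and \eqref{eq:vdm} immediately give the product formula.

\begin{thm}\label{thm:product}
Suppose that the numbers $\theta(p_i;\vartheta)$ are distinct and that every $\xi_i$ is nonzero at $\vartheta$. Let $m_i=\dim V_i$, and let $\ell_{i1}<\dots<\ell_{im_i}$ be the orders occurring in $V_i$. Let $\Delta$ be the minor of $A$ on the columns $(i,\ell_{ia})$, taken in lexicographic order. Then $\Delta\ne0$, and as $z\to\infty$ in the direction $\vartheta$,
\[
\tau_V=\Delta\prod_{i<j}(p_j-p_i)^{m_im_j}\prod_i\Big[e^{m_i\theta_i}\,\xi_i^{\,\sum_a\ell_{ia}-\binom{m_i}2}\prod_{a<b}(\ell_{ib}-\ell_{ia})\Big]\big(1+O(|z|^{-1})\big).
\]
\end{thm}

The boundaries of the dominant regions thus form the corner locus of $\max_{m\in B(V)}\sum m_i\theta_i$. The finer structure lies along this locus, and it is governed by the following construction.

Let $L$ consist of two or three indices, let $U\subseteq E_L$, and put $M=\prod_{a\in L}(J-p_a)$. On each $E_a$ with $a\in L$, the operator $M$ is a single nilpotent Jordan block, whose invariant subspaces are the $K_a^m$. For $m\in B(U)$, let
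\[
h(m)=\text{the degree in $\gamma$ of the weight $m$ component of }e^{\gamma M}\omega_U .
\]
For $v\in\R^L$, let $H(v)$ be the maximum of $h(m)+m\cdot v$, and let $\sigma(v)$ be the set of maximizers. Let $|\gamma|^v$ be the operator that multiplies $E_a$ by $|\gamma|^{v_a}$.

\begin{lem}\label{lem:cell}
Fix a sign. There is an $M$-invariant subspace $U^v$ such that, for some $\epsilon>0$,
\[
|\gamma|^{-H(v)}\,|\gamma|^v e^{\gamma M}\omega_U=\omega_{U^v}+O(|\gamma|^{-\epsilon})\qquad(\gamma\to\pm\infty).
\]
Write $U^v\cap E_a=K_a^{m_a^-}$ and $\pr_aU^v=K_a^{m_a^+}$. Then
\begin{equation}\label{eq:box}
\sigma(v)=B(U^v)=\Big\{m\in\Z^L:\ \sum m_a=\dim U,\ \ m_a^-\le m_a\le m_a^+\Big\}.
\end{equation}
\end{lem}

\begin{proof}
The limit is the sum, with signs, of the leading coefficients of the components with weights in $\sigma(v)$. It is a nonzero limit of decomposable vectors, so it is decomposable. The group $e^{\gamma'M}$ preserves weights and replaces $\gamma$ by $\gamma+\gamma'$. It therefore fixes each leading coefficient, and $U^v$ is $M$-invariant. Finally, \eqref{eq:box} is \eqref{eq:rado} for at most three indices, because $\dim\pr_{L\setminus\{a\}}U^v=\dim U-m_a^-$.
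\end{proof}

\section{Generalized KP solitons at infinity}

When $L$ is a level and all other levels are singletons, we write
\[
\widehat W=W\oplus\bigoplus_{a\notin L}K_a^{\dim V_a}\qquad\text{for }W\subseteq E_L .
\]

\subsection{The far field}

In this subsection $t$ is fixed, $y\to\pm\infty$ with a fixed sign, and we assume that
\begin{equation}\label{eq:generic}
\text{the sums $p_i+p_j$ with $i\le j$ are distinct.}
\end{equation}
Two kinds of direction matter. In the direction $\pm(-2p_i,1,0)$, all levels are singletons. We put $R_i=u_{\widehat V_i}$, which is a rational solution of \eqref{eq:KP}.

In the direction $\pm(-p_i-p_j,1,0)$ with $i<j$, the only nontrivial level is $L=\{i,j\}$. The set $S=S(L)$ is the complement of $\{i,\dots,j\}$ for the sign $+$, and it is $\{i+1,\dots,j-1\}$ for the sign $-$. Put $U=V_L$. Then $B(U)$ consists of $r+1$ consecutive points, where
\begin{equation}\label{eq:r}
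r=r_{ij}^\pm=\dim\pr_jU-\dim(U\cap E_j)=\rk(S\cup i)+\rk(S\cup j)-\rk(S\cup\{i,j\})-\rk S .
\end{equation}
Let $d_0,\dots,d_r$ be the values of $h$ in order of increasing $m_j$, and call the integers $\alpha_s=d_{s-1}-d_s$ the \emph{shifts}. By \eqref{eq:box} every $\sigma(v)$ is an interval, so $h$ is concave and $\alpha_1\le\dots\le\alpha_r$. Let $\rho_{ij}(\alpha)$ be the number of shifts equal to $\alpha$. Write $U^\alpha$ for $U^v$ with $(v_i,v_j)=(0,\alpha)$. This subspace has $\rho_{ij}(\alpha)+1$ weights.

Finally, put $N_{ij}=u_{\widehat U^0}$. Since $U^0$ is $M$-invariant, $N_{ij}$ depends only on $t$ and $X=x+(p_i+p_j)y$. It is a multiple-pole solution of the KdV equation in a moving frame, that is, a \emph{negaton} \cite{RSK}. It is zero if $\rho_{ij}(0)=0$ and a single line soliton if $\rho_{ij}(0)=1$.

\begin{thm}\label{thm:far}
Assume \eqref{eq:generic}, and let $V\in\Gr(k,E)$ be arbitrary. There are nonzero real constants $C_{ij\alpha}$ such that, as $y\to\pm\infty$,
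\begin{equation}\label{eq:far}
u_V=\sum_iR_i+\sum_{i<j}\Big(N_{ij}+\sum_{\alpha\ne0}\ \sum_{s=1}^{\rho_{ij}(\alpha)}2\p_x^2\log(1+b_{ij\alpha s})\Big)+o(1),
\end{equation}
where, with $\rho=\rho_{ij}(\alpha)$,
\begin{equation}\label{eq:b}
b_{ij\alpha s}=C_{ij\alpha}\,(-1)^{s-1}\frac{(s-1)!}{(\rho-s)!}\,\big(2\alpha\log|y|\big)^{\rho+1-2s}\,|y|^{-\alpha}\,e^{\theta_j-\theta_i}.
\end{equation}
For each $\delta>0$, the error is uniform over all real $x$ at distance at least $\delta$ from the complex poles of the terms on the right of \eqref{eq:far}.
\end{thm}

A term with $b>0$ is a $\operatorname{sech}^2$ soliton, and a term with $b<0$ is a singular $\operatorname{csch}^2$ soliton. By \eqref{eq:b}, the two types alternate with $s$.

To prepare the proof, fix $i<j$ and put $\kappa=p_j-p_i$ and $\eta=\theta_j-\theta_i=\kappa X+(p_j^3-p_i^3)t$. Let $\Pi$ be the projection onto $E_j$, and let $D$ and $D_3$ be the nilpotent parts of $J$ and $J^3$. On $E_i\oplus E_j$,
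\begin{equation}\label{eq:T}
T(z)=e^{\theta_i}\,e^{\eta\Pi}\,G\,e^{yM},\qquad G=\exp(XD+tD_3).
\end{equation}
The iterated logarithm comes from the factor $G$.

\begin{lem}\label{lem:cluster}
Let $W\subseteq E_i\oplus E_j$ be $M$-invariant with $\rho+1\ge2$ weights. As $|X|\to\infty$, uniformly in $\eta'\in\R$, the $\tau$-function of $e^{\eta'\Pi}G\widehat W$ at $(x',0,0)$ is, up to a constant and an exponential in $x'$,
\[
\sum_{s=0}^\rho c_se^{s\kappa x'}+o\big(\max_s|c_s|\big),\qquad
\frac{c_s}{c_{s-1}}=C(-1)^{s-1}\frac{(s-1)!}{(\rho-s)!}(2\kappa X)^{\rho+1-2s}e^{\eta'} .
\]
The error is locally uniform in $x'\in\mathbb{C}$, and $C\neq0$ depends only on $\widehat W$.
\end{lem}

\begin{proof}
We have $M=D(D-\kappa)$ on $E_i$ and $M=D(D+\kappa)$ on $E_j$. So there are Jordan bases $e_l$ and $f_l$ for $M$ with leading terms $(-\kappa)^{-l}F_{il}/l!$ and $\kappa^{-l}F_{jl}/l!$.

Write $W\cap E_i=K_i^a$ and $W\cap E_j=K_j^b$. Modulo these subspaces, $W$ is the graph of an isomorphism $K_i^{a+\rho}/K_i^a\to K_j^{b+\rho}/K_j^b$ that commutes with $M$. This graph is spanned by
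\[
e_{a+l}+\sum_{l'=0}^l\varphi_{l-l'}f_{b+l'}\qquad(0\le l<\rho),\qquad\varphi_0\ne0 .
\]
On $E_i$ we have $D=-M/\kappa+O(M^2)$, and on $E_j$ we have $D=M/\kappa+O(M^2)$. Applying $G$ therefore multiplies the series $\sum\varphi_lM^l$ by $\exp\big(X(2M/\kappa+O(M^2))+t\,O(M)\big)$. The new coefficients are
\[
\Phi_l=\varphi_0\frac{(2X/\kappa)^l}{l!}+O(|X|^{l-1}).
\]

Up to sign, the Pl\"ucker coordinates with $m_j=b+s$ are $e^{s\eta'}$ times the $s\times s$ minors of the triangular Toeplitz matrix $(\Phi_{l-l'})$. The minor with rows $I$ and columns $I'$ is $O(|X|^{\sum I-\sum I'})$. This exponent is at most $s(\rho-s)$, with equality only for the last $s$ rows and the first $s$ columns. By the Vandermonde evaluation in Lemma \ref{lem:block}, that corner minor is
\[
\varphi_0^s\,(2X/\kappa)^{s(\rho-s)}\prod_{l=0}^{s-1}\frac{l!}{(\rho-s+l)!}\ \big(1+O(|X|^{-1})\big).
\]
Up to the sign $(-1)^{b(\rho-s)}$, it multiplies $e_0\wedge\dots\wedge e_{m_i-1}\wedge f_0\wedge\dots\wedge f_{m_j-1}$, where $m_i=a+\rho-s$ and $m_j=b+s$.

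Now adjoin the other blocks and apply \eqref{eq:vdm}. Up to factors of the form $C'C''^{\,s}$, the Wronskian of this vector at the origin is
\[
(-\kappa)^{-\binom{m_i}2}\kappa^{-\binom{m_j}2}\kappa^{m_im_j},
\quad\text{which is again, up to such factors,}\quad
(-1)^{\binom s2}\kappa^{2s(\rho-s)} .
\]
Multiplying by the corner minor and taking consecutive ratios gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:far}]
It suffices to show that every sequence of admissible points with $y\to\pm\infty$ has a subsequence on which the error tends to zero. We may assume that $z$ has a limiting direction $\vartheta$.

We first note when the individual terms tend to zero. By Lemmas \ref{lem:cont} and \ref{lem:block}, $R_i\to0$ unless $\vartheta$ is the direction of $R_i$. Next, $N_{ij}\to0$ if $|\eta|\to\infty$. Indeed, an extreme weight of $U^0$ then dominates in \eqref{eq:T}, and the corresponding component is standard by Lemma \ref{lem:cell}. Lastly, the term containing $b_{ij\alpha s}$ tends to zero if $\log|b_{ij\alpha s}|\to\pm\infty$.

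If $\vartheta$ is of neither special kind, then $V(z)$ tends to a standard subspace by Lemmas \ref{lem:levels} and \ref{lem:block}. Both sides of \eqref{eq:far} then tend to zero. If $\vartheta$ is the direction of $R_i$, the same lemmas give $V(z)\approx\widehat V_i(z)$. Then $u_V-R_i\to0$ by Lemma \ref{lem:cont}, and all other terms tend to zero.

It remains to treat the direction of a pair $i<j$. Here $V(z)\approx\widehat U(z)$, and only the terms of this pair can survive. We may assume that $\eta/\log|y|\to\beta\in[-\infty,\infty]$.

Suppose that $\beta=\pm\infty$. Then $e^{|\eta|}$ exceeds every power of $|y|$, so an extreme weight of $U$ dominates in \eqref{eq:T}. Its component is the Pl\"ucker vector of $(U\cap E_i)\oplus\pr_jU$ or of $\pr_iU\oplus(U\cap E_j)$. Since $\xi_j\sim-\xi_i\sim\kappa y$, Lemma \ref{lem:block} gives a standard limit. Both sides tend to zero.

Suppose now that $\beta$ is finite, and put $\eta'=\eta-\beta\log|y|$. Then $X=O(\log|y|)$, so $e^{\eta'\Pi}G$ and its inverse have norm $|y|^{o(1)}$. The error in Lemma \ref{lem:cell} is a negative power of $|y|$. Hence
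\[
V(z)\approx e^{\eta'\Pi}G\,\widehat U^\beta .
\]
There are three cases.
\begin{itemize}
\item If $\beta=0$, the right side is $\widehat U^0(z)$. So $u_V-N_{ij}\to0$, and the other terms tend to zero.
\item If $\beta\ne0$ is not a shift, then $U^\beta$ is standard, and both sides tend to zero.
\item If $\beta=\alpha\ne0$ is a shift, then $\kappa X\sim\alpha\log|y|$ and $e^{\eta'}=|y|^{-\alpha}e^\eta$. Lemma \ref{lem:cluster} gives $c_s/c_{s-1}\sim b_{ij\alpha s}$.
\end{itemize}
In the last case $b_{ij\alpha,s+1}/b_{ij\alpha s}\to0$. Pass to a subsequence on which every $b_{ij\alpha s}$ has a finite or infinite limit. At most one of these limits, say $b$, is finite and nonzero. If there is none, a single $c_s$ dominates and both sides tend to zero. Otherwise the normalized $\tau$-function tends to an exponential times $1+be^{\kappa x'}$, and $b\ne-1$ because we stay away from the poles. Both sides of \eqref{eq:far} then tend to $2\p_{x'}^2\log(1+be^{\kappa x'})$ at $x'=0$.
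\end{proof}

\begin{rem}
The sums of the numbers \eqref{eq:r} telescope:
\[
\sum_{j>i}r_{ij}^++\sum_{j<i}r_{ji}^-=\sum_{j<i}r_{ji}^++\sum_{j>i}r_{ij}^-=\dim\pr_iV-\dim(V\cap E_i).
\]
They thus form a nonnegative integer matrix whose $i$th row and $i$th column have the same sum. If every $n_i=1$ and $A$ is irreducible, this is the permutation of \cite{CK,KW2}, and all shifts vanish.
\end{rem}

The shifts can usually be read off from an echelon form. The quotient of $U$ by $(U\cap E_i)\oplus(U\cap E_j)$ carries two complete flags, defined by the orders in $E_i$ and in $E_j$. Any two flags have a common adapted basis. Hence $U$ has a basis consisting of $k_i$ vectors in $E_i$, of $k_j$ vectors in $E_j$, and of sums $g_s'+g_s''$ with $g_s'\in E_i$ and $g_s''\in E_j$ for $1\le s\le r$, such that no order is repeated within $E_i$ or within $E_j$. Let $\ell_s'$ and $\ell_s''$ be the orders of $g_s'$ and $g_s''$.

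\begin{prop}\label{prop:shifts}
If the differences $\ell_s'-\ell_s''$ are distinct and are numbered in increasing order, then
\[
\alpha_s=\ell_s'-\ell_s''+k_j-k_i+2s-r-1 .
\]
\end{prop}

\begin{proof}
The $s$th weight component of $\omega_U$ is a sum over the $s$-element sets of indices at which $g''$ is chosen instead of $g'$. By Lemma \ref{lem:block}, the degree in $y$ of such a term is the sum of its orders minus $\binom{k_i+r-s}2+\binom{k_j+s}2$. This is largest only for the set $\{1,\dots,s\}$, so it equals $d_s$ there. Subtracting consecutive values gives the formula.
\end{proof}

These shifts are distinct. Iterated logarithms therefore arise only when differences of orders coincide and leading terms cancel. Example \ref{eg:loglog} shows that this happens.

\subsection{Resonant junctions and honeycombs}

Now let $t\to\pm\infty$ with a fixed sign; we no longer assume \eqref{eq:generic}. Fix $L=\{i,j,l\}$, and put
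\[
Q(p)=(p-p_i)(p-p_j)(p-p_l),\qquad
\vartheta=(p_ip_j+p_ip_l+p_jp_l,\ -p_i-p_j-p_l,\ 1).
\]
Then $\theta(p;\vartheta)=Q(p)+\mathrm{const}$, and the three phases agree at the point $t\vartheta$. Assume that the values $Q(p_a)$ with $a\notin L$ are distinct and that $Q'(p_a)\ne0$. This holds for generic parameters, and always when $n=3$.

Let $U=V_L$ for the direction $\pm\vartheta$. The contour plot has a resonant vertex at $t\vartheta$ when $B(U)$ is two-dimensional, which we assume. We magnify it by setting
\[
z=t\vartheta+(w_1\log|t|,\ w_2\log|t|,\ 0),\qquad v_a=p_aw_1+p_a^2w_2\quad(a\in L).
\]
Let $\Gamma$ be the set of $w\in\R^2$ for which $\sigma(v)$ has more than one element.

We recall some terms from \cite{KT1,KT2}. The plane $\sum m_a=\dim U$ is tiled by unit lattice triangles. A \emph{hive} is a function on lattice points such that, in every rhombus made of two unit triangles, the sum at the obtuse vertices is at least the sum at the acute ones. The dual object is a \emph{honeycomb}: a planar graph with edges in three fixed directions and with positive integer multiplicities, balanced at each vertex. A \emph{Horn triple} $(\lambda,\mu,\nu)$ consists of the decreasingly ordered spectra of three Hermitian $r\times r$ matrices with sum zero. Such triples are characterized by Horn's inequalities. Knutson and Tao showed that they are exactly the triples of successive increments along the three sides of a hive on a triangle of side $r$.

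\begin{thm}\label{thm:honey}
Under these assumptions the following hold for every $V$.
\begin{enumerate}
\item The degree function $h$ is an integer hive on $B(U)$, and $\Gamma$ is its honeycomb. The edges of $\Gamma$ are parallel to the $[i,j]$, $[j,l]$ and $[i,l]$ solitons.
\item If $\sigma(v)$ is a point, a unit segment or a unit triangle, then there are constants $c_m\ne0$ such that
\[
u_V(z+\zeta)\longrightarrow2\p_x^2\log\sum_{m\in\sigma(v)}c_m\exp\Big(\sum_{a\in L}m_a\theta(p_a;\zeta)\Big)
\]
locally uniformly off the zeros of the sum. Thus $u_V$ tends to zero off $\Gamma$, to a line soliton on each edge of multiplicity one, and to a Y-soliton at each trivalent vertex of such edges.
\item Suppose that $B(U)$ is a triangle of side $r$. Counted with multiplicity, the unbounded edges of $\Gamma$ lie on the lines
\[
\theta_i-\theta_j=\lambda_s\log|t|,\qquad\theta_j-\theta_l=\mu_s\log|t|,\qquad\theta_l-\theta_i=\nu_s\log|t|\qquad(1\le s\le r),
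\]
where $(\lambda,\mu,\nu)$ is an integral Horn triple.
\end{enumerate}
\end{thm}

\begin{proof}
(1) As $w$ varies, $m\mapsto m\cdot v$ runs through all linear functions on the plane of weights, up to constants. So the convex hulls of the sets $\sigma(v)$ are the cells on which the concave envelope of $h$ is affine. By \eqref{eq:box}, each cell is cut out by integer bounds on the coordinates, and all its lattice points belong to $\sigma(v)$. Hence $h$ agrees with its concave envelope, and that envelope is affine on each unit triangle. Concavity across the short diagonal of a rhombus is the hive inequality.

The graph $\Gamma$ is dual to this subdivision. Each side of a cell changes only two coordinates $m_a,m_b$. The dual edge lies on a line $v_a-v_b=\mathrm{const}$, and its multiplicity is the lattice length of the side. The balancing condition says that the boundary of each cell closes up.

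(2) Lemmas \ref{lem:levels} and \ref{lem:block} give $V(z)\approx\widehat U(z)$. On $E_L$, the operator $T(z)$ is a scalar multiple of $G'|t|^ve^{tM}$. Here $G'=\exp(\log|t|\,(w_1D+w_2D_2))$, where $D$ and $D_2$ are the nilpotent parts of $J$ and $J^2$. Since $G'$ and its inverse are polynomial in $\log|t|$, Lemma \ref{lem:cell} gives $U(z)\approx G'U^v$.

In the cases considered, $m_a^+-m_a^-\le1$ for each $a$. Therefore $D$ and $D_2$ map $K^{m^+}$ into $K^{m^-}$. Since $K^{m^-}\subseteq U^v\subseteq K^{m^+}$, it follows that $G'U^v=U^v$, and so $V(z)\to\widehat U^v$. The same inclusions show that each weight component of $\omega_{U^v}$ is a multiple of $\omega_{K^m}$. Formula \eqref{eq:vdm} completes the proof.

(3) The unbounded edges are dual to the boundary segments of $B(U)$. Consider a unit boundary step that lowers $m_a$ and raises $m_b$. Its edge lies on the line where $v_a-v_b$ equals the increment of $h$ along the step. Also $\theta_a-\theta_b=(v_a-v_b)\log|t|$. So $\lambda,\mu,\nu$ are the boundary increments of the hive $h$, and the theorem of Knutson and Tao applies. The orientation of the triangle is immaterial, because the three matrices may be permuted or all negated.
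\end{proof}

The next theorem shows that the shifts obey no homogeneous linear inequality beyond those valid for all Horn triples.

\begin{thm}\label{thm:converse}
Let $p_1<p_2<p_3$ be arbitrary, and let $(\lambda,\mu,\nu)$ be a real Horn triple of size $r$. There is a generalized soliton with $n=3$ and $k=r$ whose junction is a triangle of side $r$, and whose shifts differ from $\lambda_s,\mu_s,\nu_s$ by less than $2r^2$.
\end{thm}

\begin{proof}
The case $r=1$ is covered by the construction below with any three weights having the required differences, so let $r\ge2$.

A basis $\varepsilon_1,\dots,\varepsilon_r$ of $\R^r$ with real weights $\gamma_1,\dots,\gamma_r$ defines a filtration by the subspaces $\operatorname{span}\{\varepsilon_s:\gamma_s\ge c\}$. Any two such filtrations can be defined by a common basis. Their vector distance is the decreasing rearrangement of the differences of the weights.

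The filtrations of total weight zero form the Euclidean cone over the spherical building of $SL_r(\R)$, which is a thick Euclidean building. By \cite[Main Theorem 1.1 and the discussion following it]{KLM2}, triangles in this building have the same vector side lengths as triangles in $SL_r(\mathbb C)/SU(r)$. By \cite{KLM1}, the latter are the traceless Horn triples. After adding constants to the weights, we obtain three filtrations whose successive distances are $\lambda,\mu,\nu$ and whose weights are all nonnegative.

For three matrix functions of $t\to+\infty$, each with $r$ rows, define their \emph{degree function} as follows. Its value at $m$ is the largest growth exponent of a determinant formed from $m_a$ columns of the $a$th matrix, for $a=1,2,3$. By the Binet--Cauchy identity, multiplying all three matrices on the right by factors of size $O(t^c)$ raises it by at most $rc$.

Let $P_a$ have the columns $t^{\gamma_s}\varepsilon_s$ of a weighted basis for the $a$th filtration, and let $h_0$ be the degree function of $P_1,P_2,P_3$. Another basis of the same filtration changes $P_a$ by a right factor that is bounded and has bounded inverse. So $h_0$ does not depend on the bases. Using a common basis for each pair shows that the boundary increments of $h_0$ are $\lambda,\mu,\nu$.

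In each basis, replace the weights by distinct integers $\ell_s\in[\gamma_s,\gamma_s+r)$. The resulting matrices $P_a'$ have a degree function $h_1$ with $h_0\le h_1<h_0+r^2$. Let $q_a(t)=\sum_st^{\ell_s}\varepsilon_s$, let $n_a=1+\max\ell_s$, and let $Y_a$ have the columns $q_a^{(j)}(t)$ for $0\le j<n_a$. Then
\[
Y_a=P_a'\cdot\big((\ell_s)_j\,t^{-j}\big)_{s,j},
\]
and the matrix $((\ell_s)_j)_{j<r}$ is invertible. Thus $Y_a$ is $P_a'$ times a bounded matrix, and $P_a'$ is $Y_a$ times a matrix of size $O(t^{r-1})$. The degree function $h$ of $Y_1,Y_2,Y_3$ therefore satisfies
\[
h_0-r(r-1)\le h<h_0+r^2 .
\]

Choose a Jordan basis for $M$ in each $E_a$, and let $V$ be the row space of $(Y_1(0)\ Y_2(0)\ Y_3(0))$ in these bases. By Taylor's formula, $e^{tM}$ carries this matrix to $(Y_1(t)\ Y_2(t)\ Y_3(t))$. Each block has rank $r$, so $B(V)$ is the full triangle by \eqref{eq:rado}, and $h$ is the hive of $V$. Its increments differ from those of $h_0$ by less than $2r^2$.
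\end{proof}

\subsection{Examples}

\begin{eg}
In \cite[Example 7]{BR}, the space $V$ is spanned by $F_{11}+3F_{21}+5F_{32}$ and $2F_{11}+4F_{21}+6F_{32}$. Take any parameters with $2p_2\ne p_1+p_3$. Formula \eqref{eq:r} and Proposition \ref{prop:shifts} give the following. As $y\to+\infty$, there is a $[1,2]$ soliton with shift $0$ and a $[2,3]$ soliton with shift $-1$, and every $R_i$ vanishes. As $y\to-\infty$, there is a $[1,3]$ soliton with shift $-1$, together with three nonzero rational terms.
\end{eg}

\begin{eg}\label{eg:loglog}
Let $p_1=-1$ and $p_2=1$. Let $e_l$ and $f_l$ be the $l$th derivatives at $\mu=1$ of $e^{\theta(-\sqrt\mu;z)}$ and $e^{\theta(\sqrt\mu;z)}$. For an integer $c\ge1$, let $V$ be spanned by $e_l+f_{l+c}$ with $0\le l<\rho$.

In the Jordan bases $e_l/l!$ and $f_l/l!$, the two blocks of $e^{yM}V$ consist of the derivatives of $q=(1,y,\dots,y^{\rho-1})$ and of $y^cq$. By Leibniz's rule, the second block is $y^c$ times the first, multiplied by a bounded unitriangular matrix. So $d_s=d_0+cs$, and the shift $-c$ has multiplicity $\rho$. Exchanging the two blocks gives the shift $c$. Hence every pair $(\alpha,\rho)$ allowed in \eqref{eq:b} occurs.

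For $c=1$, $\rho=2$ and $t=0$, direct calculation gives
\[
-2e^{2x-2y}\tau_V=1-\big(4xy+2x^2-\tfrac12\big)e^{2x}-\big((y+\tfrac x2)^2-\tfrac y2\big)e^{4x}.
\]
As $y\to+\infty$, the two balances are
\[
b_1=2y\log y\;e^{2x},\qquad b_2=-\frac{y}{2\log y}\,e^{2x},
\]
in agreement with \eqref{eq:b} for $\alpha=C=-1$. A regular and a singular soliton drift apart, at distance $\log\log y+O(1)$ in $x$.
\end{eg}

\begin{eg}
Let $n=3$ and $n_1=n_2=n_3=k=r$, and suppose that all maximal minors of $A$ are nonzero. In each weight, the monomial with the highest orders dominates, and Lemma \ref{lem:block} gives
\[
h(m)=\sum_am_a(r-m_a).
\]
Every rhombus inequality is strict. The junction therefore opens into $r^2$ Y-solitons surrounding $\binom{r-1}2$ hexagons, with sides of length proportional to $\log|t|$. The shifts are $\lambda_s=\mu_s=\nu_s=2(r+1-2s)$.
\end{eg}

\section{Summary}

For generalized KP solitons, the rank function of the column blocks of $A$ determines the dominant regions and the number of solitons in each direction. The degrees of the Pl\"ucker coordinates along the flow determine the logarithmic scale, where they give the shifts in the far field and the honeycombs at the junctions. A Toeplitz determinant accounts for the iterated logarithms and for the alternation of regular and singular solitons.

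Three points are left open. Without \eqref{eq:generic}, solitons from different pairs can be parallel and interact, and the sum \eqref{eq:far} must be modified. Theorem \ref{thm:honey} locates the multiple edges and degenerate vertices of a honeycomb but does not resolve them further. Finally, Theorem \ref{thm:converse} determines the possible triples of shifts only up to a bounded error, and an exact description would be of interest.

\begin{thebibliography}{99}

\bibitem{BR} S. Beheshti and A. Redlich, \emph{Remarks on combinatorial aspects of the KP Equation}, arXiv:1309.1480.

\bibitem{BC} G. Biondini and S. Chakravarty, \emph{Soliton solutions of the Kadomtsev--Petviashvili II equation}, J. Math. Phys. 47 (2006), 033514.

\bibitem{CK} S. Chakravarty and Y. Kodama, \emph{Classification of the line-soliton solutions of KPII}, J. Phys. A 41 (2008), 275209.

\bibitem{Hu} S. Huang, \emph{On singular solitons of the KP equation and the Go-diagrams}, arXiv:2606.04663.

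\bibitem{Kam} J. Kamnitzer, \emph{Hives and the fibres of the convolution morphism}, Selecta Math. 13 (2007), 483--496.

\bibitem{KLM1} M. Kapovich, B. Leeb and J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. 81 (2009), 297--354.

\bibitem{KLM2} M. Kapovich, B. Leeb and J. Millson, \emph{Polygons in buildings and their refined side lengths}, Geom. Funct. Anal. 19 (2009), 1081--1100; arXiv:math/0406305.

\bibitem{KT1} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem{KT2} A. Knutson and T. Tao, \emph{Honeycombs and sums of Hermitian matrices}, Notices Amer. Math. Soc. 48 (2001), 175--186.

\bibitem{KW1} Y. Kodama and L. Williams, \emph{KP solitons and total positivity for the Grassmannian}, Invent. Math. 198 (2014), 637--699.

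\bibitem{KW2} Y. Kodama and L. Williams, \emph{The Deodhar decomposition of the Grassmannian and the regularity of KP solitons}, Adv. Math. 244 (2013), 979--1032.

\bibitem{Mur} K. Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

\bibitem{NHPR} R. Navarro Betancourt, M. A. Hahn, V. Posch and V. Reda, \emph{Combinatorial geometry of the 2D Toda lattice and Davey Stewartson equation}, arXiv:2607.20109.

\bibitem{Rado} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942), 83--89.

\bibitem{RSK} C. Rasinariu, U. Sukhatme and A. Khare, \emph{Negaton and positon solutions of the KdV and mKdV hierarchy}, J. Phys. A 29 (1996), 1803--1823.

\bibitem{Sato} M. Sato, \emph{Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds}, RIMS K\^oky\^uroku 439 (1981), 30--46.

\bibitem{Sch} C. Schiebold, \emph{Asymptotics for the multiple pole solutions of the nonlinear Schr\"odinger equation}, Nonlinearity 30 (2017), 2930--2981.

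\bibitem{Sp} D. Speyer, \emph{Horn's problem, Vinnikov curves, and the hive cone}, Duke Math. J. 127 (2005), 395--427.

\bibitem{WO} M. Wadati and K. Ohkuma, \emph{Multiple-pole solutions of the modified Korteweg--de Vries equation}, J. Phys. Soc. Japan 51 (1982), 2029--2035.

\end{thebibliography}

\end{document}
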